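\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\si\sigma
\newcommand\tha\theta
\newcommand\la\lambda
\newcommand\ka\kappa
\newcommand\iy\infty
\newcommand{\qhyp}[5]{\,\mbox{}_{#1}\phi_{#2}\!\left(
  \genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Proof{\noindent{\bf Proof}\quad}

\begin{document}
\title{Explicit inverses for lower triangular matrices with entries involving
products of Jacobi or continuous $q$-Jacobi polynomials}
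\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We invert a family of lower triangular matrices whose entries are products of two
Jacobi polynomials in independent variables. Sending the second variable to $\iy$
and to $1$ gives the inversion formulas of Cagliero \& Koornwinder and of
J.~Koekoek \& R.~Koekoek, respectively. This solves the problem, posed by the former
authors, of finding a common generalization. For $\al\ne\be$ in the orthogonality
range and beyond, we also determine all ways of multiplying the entries
$P_{m-n}^{(\al+n,\be+n)}(x)$ by constants such that the inverse keeps the shape
found in these two formulas. The solutions depend on two arbitrary sequences.
The product formula is extended to continuous $q$-Jacobi polynomials, with
Aldenhoven's $q$-ultraspherical matrix as a special limit case. We also treat Jacobi
parameters depending linearly on both indices, and we invert Bateman's expansion
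of a product of two Bessel functions.
\end{abstract}

\section{Introduction}
The starting point of this paper is the theorem of Cagliero \& Koornwinder
\cite[Theorem 4.1]{CK} that the lower triangular matrices with entries
\begin{equation}
P_{m-n}^{(\al+n,\be+n)}(x)\quad\mbox{and}\quad
\frac{m+\be}{n+\al}\,P_{m-n}^{(-\al-m,-\be-m)}(x)
+\frac{\al-\be}{n+\al}\,P_{m-n}^{(-\al-m,-\be-m-1)}(x)
\label{CKpair}
\end{equation}
are mutually inverse. Earlier, J.~Koekoek \& R.~Koekoek \cite[(17)]{KK} had
inverted the matrix
\begin{equation}
A_{m,n}=\frac{(\al+\be+m+1)_n}{n!}\,P_{m-n}^{(\al+n,\be+n)}(x).
\label{KKmat}
\end{equation}
The extra factor cannot be removed by rescaling rows and columns, and the two
results appeared to be unrelated. The first question in \cite[Remark 4.7]{CK} is
whether both belong to one larger family of explicit inverse pairs. Further
questions there ask for two systems of special functions connected by
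\eqref{CKpair}, for a $q$-analogue of such a connection formula, and for a Jacobi
version of an identity of Brown \& Roman \cite{BR} for Gegenbauer polynomials.

The closest later results known to us are the following. Aldenhoven
\cite[Theorem 1.1]{Al} found a $q$-analogue of the case $\al=\be$ of
\eqref{CKpair}. He reports that an attempt with little $q$-Jacobi polynomials did
not seem to lead to an analogue of the general case. Nasri, Simonian \& Guillemin
\cite{NSG} inverted another family of matrices of hypergeometric polynomials, in
which one parameter depends on the row index with an arbitrary slope.

Our answer to the first question is that the entries in \eqref{CKpair} and
\eqref{KKmat} contain a second Jacobi polynomial, evaluated at $\iy$ and at $1$,
respectively. Theorem \ref{main} gives the inverse when its argument is arbitrary.
Theorem \ref{class} shows exactly how far this can be pushed if $\al\ne\be$: it
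lists all constant multipliers of the $P_{m-n}^{(\al+n,\be+n)}(x)$ for which the
inverse consists of the Jacobi polynomials occurring in the two known inverses.
Theorem \ref{qmain} is a $q$-analogue of Theorem \ref{main}, and it yields a
$q$-analogue of \eqref{CKpair} without the restriction $\al=\be$. All three
theorems rest on an inversion formula for products of two continuants,
Proposition \ref{cont}. In a different direction, Theorem \ref{affine} allows four
arbitrary slopes in the parameters. This last result is an application of
classical Lagrange inversion.

The paper is organized as follows. Section \ref{prelim} fixes the notation.
Section \ref{results} states the theorems, discusses special cases, and says what
is left open. The four theorems are proved in Sections
\ref{comp}--\ref{linear}, and the Brown-Roman identity is extended at the end of
Section \ref{linear}. Connection formulas are given in Section \ref{conn}.
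Sections \ref{mult} and \ref{qcase} use Section \ref{comp}, while the last two
sections can be read directly after Section \ref{results}.

\section{Preliminaries about Jacobi and continuous $q$-Jacobi polynomials}
\label{prelim}
Throughout we put $u:=\frac12(x+1)$ and $v:=\frac12(x-1)$. For all complex
parameters the Jacobi polynomials are given by (see \cite[(4.3.2)]{Sz})
\begin{equation}
(1+ut)^a(1+vt)^b=\sum_{k=0}^\iy f_k(a,b)\,t^k,\qquad
f_k(a,b):=P_k^{(a-k,b-k)}(x).
\label{gen}
\end{equation}
Polynomials with a negative subscript are zero. We have
\begin{equation}
P_k^{(a,b)}(1)=\frac{(a+1)_k}{k!}\,,\qquad
\lim_{x\to\iy}(2/x)^k\,P_k^{(a,b)}(x)=\frac{(k+a+b+1)_k}{k!}\,.
\label{values}
\end{equation}
Differentiation of \eqref{gen} with respect to $t$ gives, with $f_k=f_k(a,b)$,
\begin{align}
(k+1)f_{k+1}&=\big((a-k)u+(b-k)v\big)f_k+uv\,(a+b-k+1)f_{k-1},
\label{rec}\\
(a+b-k)f_k&=a\,f_k(a-1,b)+b\,f_k(a,b-1).
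\label{contig}
\end{align}

In the $q$-case we take $0<q<1$, write $x=\frac12(z+z^{-1})$, and use the notation
of \cite{GR}. The Askey-Wilson polynomials \cite{AW} are
\begin{equation}
p_k(x;t_1,t_2,t_3,t_4\mid q):=\frac{(t_1t_2,t_1t_3,t_1t_4;q)_k}{t_1^k}
\qhyp43{q^{-k},e_4q^{k-1},t_1z,t_1/z}{t_1t_2,t_1t_3,t_1t_4}{q,q},
\label{AWdef}
\end{equation}
where $e_j$ is the $j$th elementary symmetric function of $t_1,\ldots,t_4$. By
\cite[(1.24)--(1.27)]{AW} the polynomials
$\pi_k:=p_k/(e_4q^{k-1};q)_k=(2x)^k+\cdots$ satisfy
\begin{equation}
\pi_{k+1}=(2x-D_k)\,\pi_k-E_k\,\pi_{k-1},
\label{AWrec}
\end{equation}
where
\begin{align*}
D_k&=q^{k-1}\,\frac{(1+e_4q^{2k-1})(qe_1+e_3)-q^{k-1}(1+q)(e_1e_4+qe_3)}
{(1-e_4q^{2k-2})(1-e_4q^{2k})}\,,\\
E_k&=\frac{(1-q^k)(1-e_4q^{k-2})\prod_{j<l}(1-t_jt_lq^{k-1})}
{(1-e_4q^{2k-3})(1-e_4q^{2k-2})^2(1-e_4q^{2k-1})}\,.
\end{align*}
For real $a,b$ we normalize Rahman's continuous $q$-Jacobi polynomials
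\cite[\S7.5]{GR} as
\begin{equation}
\cP_k^{(a,b)}(x):=
\frac{p_k(x;q^{1/2},-q^{1/2},q^{a+1/2},-q^{b+1/2}\mid q)}
{(q^2;q^2)_k\,(-q^{a+b+1};q)_k}
=\frac{(q^{k+a+b+1};q)_k\,(2x)^k}{(q^2;q^2)_k\,(-q^{a+b+1};q)_k}+\cdots.
\label{qJ}
\end{equation}
Termwise limits in \eqref{AWdef} show that $\cP_k^{(a,b)}(x)\to P_k^{(a,b)}(x)$
as $q\to1$.

\section{Main results}
\label{results}
All matrices are lower triangular and are indexed by an interval $\cN\subset\ZZ$,
which may be finite or infinite. Formulas for entries are given for $m\ge n$, and
we abbreviate
\[
N:=m-n,\qquad \si:=\al+\be.
\]
A term containing an entry with indices $(m-2,n)$ is omitted if $N<2$. For
matrices with 1 on the diagonal a one-sided inverse is two-sided. In Theorems
\ref{main}, \ref{class} and \ref{qmain}(a) we assume that
\begin{equation}
\si+j+k+1\ne0\qquad(j,k\in\cN,\ j\ne k).
\label{reg}
\end{equation}
This says precisely that the denominators in \eqref{L} are nonzero.

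\begin{theorem}
\label{main}
Let $\al+\be=\ga+\de=\si$ and put
\begin{align}
L_{m,n}&:=\frac{N!}{(\si+m+n+1)_N}\,
P_N^{(\al+n,\be+n)}(x)\,P_N^{(\ga+n,\de+n)}(y),
\label{L}\\
R_{m,n}&:=\frac{(-1)^N N!}{(\si+2n+2)_N}\,
P_N^{(-\al-m-1,-\be-m-1)}(x)\,P_N^{(-\ga-m-1,-\de-m-1)}(y).
\label{R}
\end{align}
Then $LM=I=ML$, where
\begin{equation}
M_{m,n}:=R_{m,n}-\tfrac1{16}(1-x^2)(1-y^2)\,R_{m-2,n}.
\label{M}
\end{equation}
\end{theorem}

The two known families are recovered by \eqref{values}.
\begin{enumerate}
\item
Multiply all entries by $(2/y)^N$, which is a diagonal conjugation, and let
$y\to\iy$. Then $L_{m,n}$ becomes $P_N^{(\al+n,\be+n)}(x)$ and $M_{m,n}$ becomes
\begin{equation}
P_N^{(-\al-m-1,-\be-m-1)}(x)+\tfrac14(1-x^2)\,P_{N-2}^{(-\al-m+1,-\be-m+1)}(x).
\label{CKnew}
\end{equation}
Both are polynomials in $\al,\be$, so \eqref{reg} can now be dropped. Put
$a=-\al-n$ and $b=-\be-n$. By \eqref{gen} the expression \eqref{CKnew} equals
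$f_N(a-1,b)+f_N(a,b-1)-f_N(a,b)$, and \eqref{contig} turns this into the second
expression in \eqref{CKpair}.
\item
Take $\cN=\ZZ_{\ge0}$, $\ga=0$ and $y=1$. With $A$ as in \eqref{KKmat} we get
\[
L_{m,n}=\frac{A_{m,n}}{A_{m,m}}\,,\qquad
M_{m,n}=\frac{m!}{n!\,(\si+2n+2)_N}\,P_N^{(-\al-m-1,-\be-m-1)}(x).
\]
This is the inversion formula of \cite{KK}.
\end{enumerate}

In both cases the entries of the inverse belong to the space
\begin{equation}
W_{m,n}:=\mathrm{span}_\CC\big\{P_N^{(-\al-m-i,-\be-m-j)}(x)\bigm| i,j\in\{0,1\}\big\}.
\label{W}
\end{equation}
The next theorem describes the largest family with this property. Let $\Theta$ be
the diagonal matrix with entries $\tha_j:=j(j+\si+1)$. By \eqref{reg} these are
distinct.

\begin{theorem}
\label{class}
Let $G$ be a lower triangular matrix of complex constants with $G_{n,n}=1$. Put
\begin{equation}
L^G_{m,n}:=G_{m,n}\,N!\,P_N^{(\al+n,\be+n)}(x),\qquad T:=G^{-1}\Theta\,G.
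\label{LG}
\end{equation}
{\bf(a)} If $T_{m,n}=0$ whenever $m-n\ge3$, then
\begin{equation}
\begin{split}
\big((L^G)^{-1}\big)_{m,n}&=R^G_{m,n}+\tfrac14(1-x^2)\,T_{m,m-2}\,R^G_{m-2,n},\\
R^G_{m,n}&:=(G^{-1})_{m,n}\,(-1)^N N!\,P_N^{(-\al-m-1,-\be-m-1)}(x),
\end{split}
\label{MG}
\end{equation}
and this entry lies in $W_{m,n}$. Every choice of the two sequences $T_{j+1,j}$
and $T_{j+2,j}$ comes from exactly one such $G$, which is given with its inverse
in \eqref{Gexpl}.

\smallskip\noindent
{\bf(b)} Conversely, let $\al\ne\be$ and $(\al+j+1)(\be+j+1)\ne0$ for $j\in\cN$.
If $\big((L^G)^{-1}\big)_{m,n}\in W_{m,n}$ for all $m\ge n$, then $T_{m,n}=0$
whenever $m-n\ge3$.
\end{theorem}

For $\cN=\ZZ_{\ge0}$ all hypotheses on the parameters hold if $\al,\be>-1$ and
$\al\ne\be$. The pair \eqref{CKpair} corresponds to $G_{m,n}=1/N!$. Then
$(-1)^NN!\,T_{m,n}$ is an $N$th difference of the sequence $\tha_j$, so from the
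present point of view \eqref{CKpair} holds because $\tha_j$ is quadratic in $j$.

For the $q$-analogue put $h_j:=q^{-j-(\si+1)/2}+q^{j+(\si+1)/2}$ and
\[
w_m^{(\al,\be)}(x):=(1-2xq^{\al+m-1/2}+q^{2\al+2m-1})
(1+2xq^{\be+m-1/2}+q^{2\be+2m-1}).
\]

\begin{theorem}
\label{qmain}
Let $\al,\be,\ga,\de$ be real with $\al+\be=\ga+\de=\si$.

\smallskip\noindent
{\bf(a)} We have $LM=I=ML$, where
\begin{align*}
L_{m,n}&:=\frac{(q^2;q^2)_N}{(q^{2(\si+m+n+1)};q^2)_N}\,
\cP_N^{(\al+n,\be+n)}(x)\,\cP_N^{(\ga+n,\de+n)}(y),\\
R_{m,n}&:=\frac{h_m^2}{h_n^2}\,
\frac{(-1)^Nq^{-N(N-1)}(q^2;q^2)_N}{(q^{2(\si+2n+2)};q^2)_N}\,
\cP_N^{(-\al-m-1,-\be-m-1)}(x)\,\cP_N^{(-\ga-m-1,-\de-m-1)}(y),\\
M_{m,n}&:=R_{m,n}-\frac{w_m^{(\al,\be)}(x)\,w_m^{(\ga,\de)}(y)}
{q^2\,(-q^{\si+2m-3};q)_4^2}\,R_{m-2,n}.
\end{align*}
{\bf(b)} The inverse of the matrix with entries $\cP_N^{(\al+n,\be+n)}(x)$ has
entries
\begin{equation}
\frac{h_m}{h_n}\,\cP_N^{(-\al-m-1,-\be-m-1)}(x)
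+\frac{h_{m-2}}{h_n}\,\frac{q^{\si+2m-3}\,w_m^{(\al,\be)}(x)}{(-q^{\si+2m-3};q)_4}\,
\cP_{N-2}^{(-\al-m+1,-\be-m+1)}(x).
\label{qCK}
\end{equation}
\end{theorem}

As $q\to1$, part (a) tends to Theorem \ref{main} and \eqref{qCK} tends to
\eqref{CKnew}. For equal parameters $\cP_k^{(a,a)}$ is a multiple of a continuous
$q$-ultraspherical polynomial \cite[\S7.5]{GR}:
\[
\cP_k^{(a,a)}(x)=\frac{(q^{2a+2};q^2)_k}{(q^{4a+2};q^2)_k}\,C_k(x;q^{2a+1}\mid q^2).
\]
Hence for $\al=\be$ the matrix in (b) is diagonally conjugate to the matrix
inverted in \cite[Theorem 1.1]{Al}, taken in base $q^2$ and with parameter
$q^{2\al+1}$.

In the last theorem there is no condition on the parameters. For a function of
$(a,b)$ write $\nabla_aF:=F(a,b)-F(a-1,b)$ and $\nabla_bF:=F(a,b)-F(a,b-1)$.

\begin{theorem}
\label{affine}
Let $\al_{m,n}:=\al+\ka_1m+\ka_2n$ and $\be_{m,n}:=\be+\la_1m+\la_2n$, with six
arbitrary complex coefficients. The inverse of the matrix with entries
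$P_N^{(\al_{m,n},\be_{m,n})}(x)$ has entries
\begin{equation}
\big(1-(1+\ka_1)\nabla_a-(1+\la_1)\nabla_b\big)
\big(1-(1-\ka_2)\nabla_a-(1-\la_2)\nabla_b\big)\,P_N^{(a,b)}(x),
\label{affinv}
\end{equation}
evaluated at $a=-\al_{n,m}$, $b=-\be_{n,m}$.
\end{theorem}

If $\ka_2=\la_2=1$ then the second operator is the identity. Within this
subfamily, $\ka_1=\la_1=0$ gives \eqref{CKpair}, while $\ka_1+\la_1=-1$ gives the
matrices of \cite{NSG} up to diagonal factors and a change of variable.

\begin{remark}
Some questions are not settled here. Theorem \ref{class}(b) is false for
$\al=\be$, see Remark~\ref{sharp}, and we have not classified the additional
solutions in that case. We make no claim that Theorem \ref{qmain} extends to
general Askey-Wilson polynomials. Nor do we treat the question in
\cite[Remark 4.7]{CK} about Charlier and Meixner analogues of the Koekoek
inversion.
\end{remark}

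\section{Computations leading to Theorem \ref{main}}
\label{comp}
We start with arbitrary sequences $\tha_j,b_j,c_j$ ($j\in\cN$), where the $\tha_j$
are distinct. Consider the tilings of the interval $[n,m]$ by tiles $[j,j+1]$ of
weight $b_j$ and tiles $[j-1,j+1]$ of weight $c_j(\tha-\tha_j)$. Let
$K_{m,n}(\tha)$ be the sum over all tilings of the product of the weights, with
$K_{n,n}:=1$ and $K_{n-1,n}:=0$. These polynomials are the continuants of a
continued fraction of the type used in Thiele interpolation. By removing the last
or the first tile we get
\begin{align}
K_{m+1,n}&=b_mK_{m,n}+c_m(\tha-\tha_m)K_{m-1,n}\qquad(m\ge n),
\label{up}\\
K_{m,n}&=b_nK_{m,n+1}+c_{n+1}(\tha-\tha_{n+1})K_{m,n+2}\qquad(m>n).
\label{down}
\end{align}
For $\tha=\tha_k$ the only tile with $k$ in its interior has weight zero. Therefore
\begin{equation}
K_{m,n}(\tha_k)=K_{m,k}(\tha_k)\,K_{k,n}(\tha_k)\qquad(n\le k\le m).
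\label{split}
\end{equation}

The proof of the next proposition uses the Lagrange interpolation argument that
is familiar from inversion formulas of Krattenthaler's type \cite{Kr}. The
additional observation is that $K_{m,n}$ has only half the degree which this
argument allows, so there is room for a second factor.

\begin{proposition}
\label{cont}
Let $K'_{m,n}$ be formed with the same $\tha_j$ and with arbitrary sequences
$b'_j,c'_j$. Put
\begin{equation}
L_{m,n}:=\frac{K_{m,n}(\tha_m)\,K'_{m,n}(\tha_m)}{\prod_{j=n}^{m-1}(\tha_m-\tha_j)}\,,
\qquad
R_{m,n}:=\frac{K_{m,n}(\tha_n)\,K'_{m,n}(\tha_n)}{\prod_{j=n+1}^m(\tha_n-\tha_j)}\,.
\label{LR}
\end{equation}
Then $(L^{-1})_{m,n}=R_{m,n}-c_{m-1}c'_{m-1}R_{m-2,n}$.
\end{proposition}
\Proof
Put $Q:=RL$. By \eqref{split},
\[
Q_{m,n}=\sum_{k=n}^m\frac{K_{m,n}(\tha_k)\,K'_{m,n}(\tha_k)}
{\prod_{n\le j\le m,\;j\ne k}(\tha_k-\tha_j)}\,.
\]
Both $K_{m,n}$ and $K'_{m,n}$ have degree at most $\lfloor N/2\rfloor$. So, by
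Lagrange interpolation in the $N+1$ points $\tha_n,\ldots,\tha_m$, the sum is the
coefficient of $\tha^N$ in $K_{m,n}K'_{m,n}$. For odd $N$ this is zero. For even
$N$ only the tiling by long tiles contributes, and we get the product of the
$c_jc'_j$ over $j=n+1,n+3,\ldots,m-1$. Hence
$Q_{m,n}-c_{m-1}c'_{m-1}Q_{m-2,n}=\de_{m,n}$, which is the assertion.\qed

\begin{lemma}
\label{Jcont}
For
\begin{equation}
\tha_j=j(j+\si+1),\qquad b_j=(\al+j+1)u+(\be+j+1)v,\qquad c_j=uv
\label{data}
\end{equation}
we have
\[
K_{m,n}(\tha_m)=N!\,P_N^{(\al+n,\be+n)}(x),\qquad
K_{m,n}(\tha_n)=(-1)^NN!\,P_N^{(-\al-m-1,-\be-m-1)}(x).
\]
\end{lemma}
\Proof
Note that $\tha_j-\tha_l=(j-l)(\si+j+l+1)$. By \eqref{rec} the polynomials
$F_k:=k!\,f_k(a,b)$, with $F_{-1}:=0$, satisfy $F_0=1$ and
\[
F_{k+1}=\big((a-k)u+(b-k)v\big)F_k+uv\,k(a+b-k+1)F_{k-1}.
\]
First fix $m$ and take $(a,b)=(\al+m,\be+m)$ and $k=m-n-1$. The two coefficients
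become $b_n$ and $uv(\tha_m-\tha_{n+1})$, so $F_{m-n}=K_{m,n}(\tha_m)$ by
\eqref{down}. Next fix $n$ and take $(a,b)=(-\al-n-1,-\be-n-1)$ and $k=m-n$. The
coefficients become $-b_m$ and $uv(\tha_n-\tha_m)$, so
$(-1)^{m-n}F_{m-n}=K_{m,n}(\tha_n)$ by \eqref{up}.\qed

\bigskip
Now let $b'_j,c'_j$ be given by \eqref{data} with $(\al,\be,x)$ replaced by
$(\ga,\de,y)$. This replacement does not change $\tha_j$, because $\ga+\de=\si$.
We have
\[
\prod_{j=n}^{m-1}(\tha_m-\tha_j)=N!\,(\si+m+n+1)_N,\qquad
\prod_{j=n+1}^m(\tha_n-\tha_j)=(-1)^NN!\,(\si+2n+2)_N.
\]
So, by Lemma \ref{Jcont}, the matrices \eqref{LR} are those in \eqref{L} and
\eqref{R}. Since $c_jc'_j=\frac1{16}(1-x^2)(1-y^2)$, Proposition \ref{cont}
gives Theorem \ref{main}.

\section{Classification of the multipliers}
\label{mult}
In this section we prove Theorem \ref{class}. The continuant $K_{m,n}$ is formed
with the data \eqref{data}, so that $L^G_{m,n}=G_{m,n}K_{m,n}(\tha_m)$.

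The four polynomials in \eqref{W} are the coefficients of $t^N$ in the products of
$(1+ut)^{-\al-n-1}(1+vt)^{-\be-n-1}$ with $1$, $1+ut$, $1+vt$ and $(1+ut)(1+vt)$.
These four factors have the same span as $1$, $ut$, $vt$, $uvt^2$. Thus, by Lemma
\ref{Jcont}, the space $W_{m,n}$ is spanned by
\begin{equation}
K_{m,n}(\tha_n),\quad uK_{m-1,n}(\tha_n),\quad vK_{m-1,n}(\tha_n),\quad
uvK_{m-2,n}(\tha_n).
\label{span}
\end{equation}
For $m>n$ the first of these is a combination of the others, by \eqref{up}.

The matrix $T$ has diagonal $\Theta$, and the equation $\Theta G=GT$ reads
\begin{equation}
(\tha_m-\tha_n)\,G_{m,n}=\sum_{k=n+1}^mG_{m,k}\,T_{k,n}.
\label{GT}
\end{equation}
Hence every lower triangular $T$ with diagonal $\Theta$ comes from exactly one
$G$, and $G_{m,n}$ depends only on the $T_{k,l}$ with $n\le l<k\le m$.

Suppose that $T_{m,n}=0$ for $m-n\ge3$. Form $K'_{m,n}$ with $b'_j:=T_{j+1,j}$
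and $c'_j:=T_{j+1,j-1}$ (weights of tiles that leave $\cN$ are never used). Then
\begin{equation}
G_{m,n}=\frac{K'_{m,n}(\tha_m)}{\prod_{j=n}^{m-1}(\tha_m-\tha_j)}\,,\qquad
(G^{-1})_{m,n}=\frac{K'_{m,n}(\tha_n)}{\prod_{j=n+1}^m(\tha_n-\tha_j)}\,.
\label{Gexpl}
\end{equation}
Indeed, the first expression satisfies \eqref{GT} because of \eqref{down}. The
second then follows from Proposition \ref{cont} with the first continuant replaced
by 1, i.e., with $b_j=1$ and $c_j=0$. So $L^G$ and $R^G$ are the matrices
\eqref{LR}, and Proposition \ref{cont} gives \eqref{MG}. Together with
\eqref{span} this proves part (a).

For the converse we need a lemma.

\begin{lemma}
\label{notin}
Let $\al,\be$ be as in Theorem \ref{class}(b). If $m-n\ge3$ then
$K_{m,n}(\tha_m)\notin W_{m,n}$.
\end{lemma}
\Proof
Otherwise, by \eqref{span}, there are constants $\la,\mu,\rho$ such that
\begin{equation}
K_{m,n}(\tha_m)-K_{m,n}(\tha_n)
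=(\la u+\mu v)K_{m-1,n}(\tha_n)+\rho\,uv\,K_{m-2,n}(\tha_n).
\label{dep}
\end{equation}
Every long tile carries a factor $uv$. So, modulo $(uv)^2$, the left-hand side is
\[
uv\,(\tha_m-\tha_n)\sum_{j=n+1}^{m-1}\;
\prod_{\substack{n\le l\le m-1\\ l\ne j-1,\,j}}b_l.
\]
At $x=1$ we have $u=1$, $v=0$ and $b_l=\al+l+1\ne0$. At $x=-1$ we have $u=0$,
$v=-1$ and $b_l=-(\be+l+1)\ne0$. Evaluation of \eqref{dep} at these two points
gives $\la=\mu=0$.

Now divide \eqref{dep} by $uv$, put $x=1$, and write $a:=\al+n$. Then
\[
\rho\,(a+1)_{N-2}=(\tha_m-\tha_n)\sum_{l=1}^{N-1}\frac{(a+1)_N}{(a+l)(a+l+1)}
=(\tha_m-\tha_n)(N-1)(a+2)_{N-2}.
\]
The same computation applies at $x=-1$, with $\be$ in place of $\al$. Hence
\[
1+\frac{N-2}{\al+n+1}=\frac\rho{(\tha_m-\tha_n)(N-1)}=1+\frac{N-2}{\be+n+1}\,.
\]
This is impossible for $N\ge3$ and $\al\ne\be$.\qed

\bigskip
Let $G$ satisfy the assumption of part (b). Let $\widetilde T$ be obtained from $T$
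by replacing the entries with $m-n\ge3$ by zero, and let $\widetilde G$ be the
corresponding solution of \eqref{GT}. Then $\widetilde G_{m,n}=G_{m,n}$ for
$m-n\le2$. Suppose that $\widetilde G\ne G$, and choose $(m,n)$ with
$\widetilde G_{m,n}\ne G_{m,n}$ and $m-n$ minimal. From
\[
(L^G)^{-1}-(L^{\widetilde G})^{-1}
=(L^G)^{-1}\big(L^{\widetilde G}-L^G\big)(L^{\widetilde G})^{-1}
\]
and the minimality of $m-n$ we get
\[
\big((L^G)^{-1}\big)_{m,n}-\big((L^{\widetilde G})^{-1}\big)_{m,n}
=(\widetilde G_{m,n}-G_{m,n})\,K_{m,n}(\tha_m).
\]
The left-hand side lies in $W_{m,n}$, by the assumption and by part (a). Since
$m-n\ge3$, this contradicts Lemma \ref{notin}. So $G=\widetilde G$ and
$T=\widetilde T$, which proves part (b).

\begin{remark}
\label{sharp}
The hypothesis $\al\ne\be$ cannot be omitted. Let $\al=\be$, keep the other
hypotheses, and take $G=I+E$, where $E$ is the matrix unit at position $(n+3,n)$.
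Then $T=\Theta+(\tha_{n+3}-\tha_n)E$, so $T_{n+3,n}\ne0$. On the other hand,
$(L^G)^{-1}=I-6P_3^{(\al+n,\al+n)}(x)E$, and $W_{n+3,n}$ contains all odd
polynomials of degree at most 3. Indeed, by \eqref{span} it contains $x(x^2-1)$
and the odd polynomial $K_{n+3,n}(\tha_n)$, which is nonzero at $x=1$.
\end{remark}

\section{Computations leading to Theorem \ref{qmain}}
\label{qcase}
In this section we write $[r]:=q^{-r/2}-q^{r/2}$ and $\{r\}:=q^{-r/2}+q^{r/2}$.
Thus $h_j=\{\si+2j+1\}$ and
\begin{equation}
\{r\}^2-\{r'\}^2=[r-r']\,[r+r'].
\label{sq}
\end{equation}
The following lemma takes the place of \eqref{rec}.

\begin{lemma}
\label{qrec}
Let $a,b$ be real, $s:=a+b$, $F_{-1}:=0$ and
\[
F_k=F_k(a,b):=q^{-k^2/2}\,(q^2;q^2)_k\,\{s+1\}^{-k}\,\cP_k^{(a-k,b-k)}(x).
\]
Then, for $k\ge0$ and with $r:=s-2k$,
\begin{multline*}
F_{k+1}=\frac{2x[r]+\{1\}[a-b]}{\{r-1\}\{r+1\}}\,F_k\\
+\left(\frac1{\{r+1\}^2}-\frac1{\{s+1\}^2}\right)
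\frac{(2x-\{2a-2k+1\})(2x+\{2b-2k+1\})}{\{r\}\{r+2\}}\,F_{k-1}.
\end{multline*}
\end{lemma}
\Proof
By continuity we may take $a,b,z$ generic. From \eqref{qJ} and Sears'
transformation \cite[(III.15)]{GR} we get
\begin{align*}
\cP_k^{(a-k,b-k)}(x)
&=\frac{(q^{a-k+1},-q^{b-k+1};q)_k}{q^{k/2}\,(q,-q^{r+1};q)_k}
\qhyp43{q^{-k},q^{1/2}z,q^{1/2}/z,q^{s-k+1}}{-q,q^{a-k+1},-q^{b-k+1}}{q,q}\\
&=\frac{(q^{1/2-a}z,-q^{1/2-b}z;q)_k}{(-z)^k\,q^{k^2-ks}\,(q,-q^{r+1};q)_k}
\qhyp43{q^{-k},q^{1/2}z,-q^{1/2}z,-q^{k-s}}{-q,q^{1/2-a}z,-q^{1/2-b}z}{q,q}.
\end{align*}
The last series is the one in \eqref{AWdef} at the point $0=\frac12(i+i^{-1})$,
for the parameters
\[
t_1=-iq^{1/2}z,\qquad t_2=-iq^{1/2}/z,\qquad t_3=iq^{-a},\qquad t_4=-iq^{-b}.
\]
These do not depend on $k$, and $e_4=-q^{1-s}$. Since
$(-q^{k-s};q)_k=q^{k(3k-1)/2-ks}(-q^{r+1};q)_k$, it follows that
\begin{equation}
F_k=i^k\,\{s+1\}^{-k}\,\pi_k(0;t_1,t_2,t_3,t_4\mid q).
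\label{Fpi}
\end{equation}
From $t_1+t_2=-2iq^{1/2}x$, $t_1t_2=-q$ and $t_3t_4=q^{-s}$ we find
\[
qe_1+e_3=-2iq^{1/2}x\,(q+q^{-s}),\qquad
e_1e_4+qe_3=-iq\,(q+q^{-s})(q^{-a}-q^{-b}).
\]
Hence the coefficients in \eqref{AWrec} are
\begin{align*}
D_k&=i\,\{s+1\}\,\frac{2x[r]+\{1\}[a-b]}{\{r-1\}\{r+1\}}\,,\\
E_k&=\frac{[2k]\,[2s-2k+2]\,(2x-\{2a-2k+1\})(2x+\{2b-2k+1\})}
{\{r\}\{r+1\}^2\{r+2\}}\,.
\end{align*}
By \eqref{Fpi} and \eqref{AWrec} we have
$F_{k+1}=-iD_k\{s+1\}^{-1}F_k+E_k\{s+1\}^{-2}F_{k-1}$. It remains to note that
$[2k]\,[2s-2k+2]=\{s+1\}^2-\{r+1\}^2$ by \eqref{sq}.\qed

\bigskip
Now form $K_{m,n}$ with the nodes $\tha_j:=-h_j^{-2}$ and with
\[
b_j:=\frac{2x[\si+2j+2]+\{1\}[\al-\be]}{h_j\,h_{j+1}}\,,\qquad
c_j:=\frac{(2x-\{2\al+2j+1\})(2x+\{2\be+2j+1\})}{\{\si+2j\}\{\si+2j+2\}}\,.
\]
Form $K'_{m,n}$ in the same way from $(\ga,\de,y)$. By \eqref{sq},
\begin{equation}
\tha_j-\tha_l=h_j^{-2}h_l^{-2}\,[2j-2l]\,[2(\si+j+l+1)],
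\label{qdiff}
\end{equation}
so the nodes are distinct by \eqref{reg}.

For $(a,b)=(\al+m,\be+m)$ and $k=m-n-1$ the two coefficients in Lemma \ref{qrec}
are $b_n$ and $c_{n+1}(\tha_m-\tha_{n+1})$. For $(a,b)=(-\al-n-1,-\be-n-1)$ and
$k=m-n$ they are $-b_m$ and $c_m(\tha_n-\tha_m)$. So \eqref{down} and \eqref{up}
give
\begin{align*}
K_{m,n}(\tha_m)&=q^{-N^2/2}(q^2;q^2)_N\,h_m^{-N}\,\cP_N^{(\al+n,\be+n)}(x),\\
K_{m,n}(\tha_n)&=q^{-N^2/2}(q^2;q^2)_N\,(-h_n)^{-N}\,\cP_N^{(-\al-m-1,-\be-m-1)}(x).
\end{align*}
Furthermore, by \eqref{qdiff},
\begin{align*}
\prod_{j=n}^{m-1}(\tha_m-\tha_j)&=
\frac{(q^2,q^{2(\si+m+n+1)};q^2)_N}{q^{N(\si+2m+1)}\,h_m^{2N}\,h_n^2\cdots h_{m-1}^2}\,,\\
\prod_{j=n+1}^m(\tha_n-\tha_j)&=
\frac{(-1)^N(q^2,q^{2(\si+2n+2)};q^2)_N}{q^{N(\si+m+n+2)}\,h_n^{2N}\,h_{n+1}^2\cdots h_m^2}\,.
\end{align*}
Put $\rho_j:=q^{\si+2j+2}h_j^2=q(1+q^{\si+2j+1})^2$. The last four formulas show
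that the entries \eqref{LR} are the entries $L_{m,n}$ and $R_{m,n}$ of Theorem
\ref{qmain}(a), both multiplied by
\[
\rho_n\cdots\rho_{m-1}=q^{N(\si+m+n+1)}\,h_n^2\cdots h_{m-1}^2.
\]
Removing this factor is a diagonal conjugation. It changes the coefficient
$c_{m-1}c'_{m-1}$ in Proposition~\ref{cont} into
$c_{m-1}c'_{m-1}/(\rho_{m-2}\rho_{m-1})$. Since
\[
c_{m-1}=-\frac{w_m^{(\al,\be)}(x)}{(1+q^{\si+2m-2})(1+q^{\si+2m})}\,,
\]
this proves part (a).

For part (b) we first assume \eqref{reg}. Multiply all entries in (a) by
\[
(2y)^{-N}(-q^{\si+2n+1};q)_{2N}=\prod_{j=n}^{m-1}\frac{(-q^{\si+2j+1};q)_2}{2y}\,,
\]
which is again a diagonal conjugation, and let $y\to\iy$. By \eqref{qJ} the
coefficients of $(2y)^N$ in $\cP_N^{(\ga+n,\de+n)}(y)$ and in
$\cP_N^{(-\ga-m-1,-\de-m-1)}(y)$ are
\[
\frac{(q^{\si+m+n+1};q)_N}{(q^2;q^2)_N\,(-q^{\si+2n+1};q)_N}\quad\mbox{and}\quad
\frac{(-1)^Nq^{N^2}(q^{\si+2n+2};q)_N}{(q^2;q^2)_N\,(-q^{\si+m+n+2};q)_N}\,.
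\]
So the rescaled $L_{m,n}$ tends to $\cP_N^{(\al+n,\be+n)}(x)$, and the rescaled
$R_{m,n}$ tends to the first term of \eqref{qCK}. The second term results from
$(2y)^{-2}w_m^{(\ga,\de)}(y)\to-q^{\si+2m-1}$. Finally, all entries in (b) are
continuous in $\al$ and $\be$, so \eqref{reg} can be dropped.

\section{Parameters depending linearly on both indices}
\label{linear}
The argument in this section is Lagrange inversion in matrix form. For its earlier
use with Jacobi polynomials having linearly varying parameters see Srivastava \&
Singhal \cite{SS} and Carlitz \cite{Ca}.

Write $\langle t^k\rangle$ for the coefficient of $t^k$. For formal power series
$g,\phi,\psi$ with constant term 1 put
\[
X(g;\phi,\psi)_{m,n}:=\langle t^{m-n}\rangle\,g\,\phi^m\,\psi^{-n},\qquad
\psi^*:=1-t\psi'/\psi.
\]

\begin{lemma}
\label{Lag}
For all such series $g,h,\phi,\psi,\chi$ we have $X(\psi^*;\psi,\psi)=I$ and
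\begin{equation}
X(g;\phi,\psi)\,X(h\psi^*;\psi,\chi)=X(gh;\phi,\chi).
\label{compose}
\end{equation}
\end{lemma}
\Proof
For $N>0$ the coefficient of $t^N$ in $\psi^N\psi^*=\psi^N-t(\psi^N)'/N$ is zero.
This proves the first claim. The Cauchy product gives
$X(g;\phi,1)X(h;1,\psi)=X(gh;\phi,\psi)$. In particular, $X(\psi^*;\psi,1)$ and
$X(1;1,\psi)$ are mutually inverse. The left-hand side of \eqref{compose} is
therefore
\[
X(g;\phi,1)\,X(1;1,\psi)\,X(\psi^*;\psi,1)\,X(h;1,\chi)=X(g;\phi,1)\,X(h;1,\chi),
\]
and this equals the right-hand side.\qed

\bigskip
Taking $h=\phi^*/g$ and $\chi=\phi$, we see that the inverse of $X(g;\phi,\psi)$
is $X(\phi^*\psi^*/g;\psi,\phi)$. Now put $U:=1+ut$, $V:=1+vt$ and
\[
g=U^\al V^\be,\qquad \phi=U^{1+\ka_1}V^{1+\la_1},\qquad \psi=U^{1-\ka_2}V^{1-\la_2}.
\]
By \eqref{gen} we have $P_N^{(a,b)}(x)=\langle t^N\rangle\,U^{a+N}V^{b+N}$. So
$X(g;\phi,\psi)$ is the matrix in Theorem \ref{affine}, and its inverse has entries
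$\langle t^N\rangle\,\phi^*\psi^*\,U^{N-\al_{n,m}}V^{N-\be_{n,m}}$. Moreover,
\begin{equation}
(U^\mu V^\nu)^*=1-\mu(1-U^{-1})-\nu(1-V^{-1}).
\label{star}
\end{equation}
Multiplication of $U^{a+N}V^{b+N}$ by $1-U^{-1}$ or $1-V^{-1}$ amounts to applying
$\nabla_a$ or $\nabla_b$, respectively. This gives \eqref{affinv} and proves
Theorem \ref{affine}.

\begin{proposition}
Put $e:=\nu a-\mu b$ and suppose that $a+\mu k\ne0$ for $0\le k\le n$. Then the
Jacobi polynomials $f_k(a,b)=P_k^{(a-k,b-k)}(x)$ satisfy
\begin{multline}
\sum_{k=0}^n\frac{(a-e)\,f_k(a+\mu k,b+\nu k)+e\,f_k(a+\mu k,b+\nu k-1)}{a+\mu k}\,
f_{n-k}(c-\mu k,d-\nu k)\\
=f_n(a+c,b+d).
\label{BRJ}
\end{multline}
\end{proposition}
\Proof
Take the $(n,0)$ entry of \eqref{compose} with $\phi=\chi=1$, $g=U^cV^d$,
$h=U^aV^b$ and $\psi=U^\mu V^\nu$. Write $a'=a+\mu k$ and $b'=b+\nu k$. By
\eqref{star} the $(k,0)$ entry of the second factor is
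\[
(1-\mu-\nu)f_k(a',b')+\mu f_k(a'-1,b')+\nu f_k(a',b'-1).
\]
Elimination of the middle term by \eqref{contig} gives the quotient in
\eqref{BRJ}.\qed

\begin{remark}
The relation $u-v=1$ was not used in this proof. So we may also take
$UV=1-2\xi t+t^2$, for which $f_k(a,a)=C_k^{(-a)}(\xi)$. The case $a=b$, $c=d$,
$\mu=\nu$ of \eqref{BRJ} then becomes, after a change of signs,
\[
\sum_{k=0}^n\frac a{a+\mu k}\,C_k^{(a+\mu k)}(\xi)\,C_{n-k}^{(c-\mu k)}(\xi)
=C_n^{(a+c)}(\xi).
\]
For $c=-a$ this is the identity of Brown \& Roman \cite{BR} discussed in
\cite{CK}. Thus \eqref{BRJ} extends that identity to Jacobi polynomials for every
$\mu$.
\end{remark}

\section{Connection formulas}
\label{conn}
In this section $\cN=\ZZ_{\ge0}$ and $\al,\be>-1$. We use Bessel functions in the
form
\[
j_a(t):=\sum_{k=0}^\iy\frac{t^k}{k!\,\Gamma(a+k+1)}\,,\qquad
J_a(\zeta)=(\zeta/2)^a\,j_a(-\zeta^2/4).
\]
Put
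\begin{align*}
\Phi_n(t)&:=t^n\,j_{\al+n}\big(\tfrac14(x-1)(y-1)t\big)\,
j_{\be+n}\big(\tfrac14(x+1)(y+1)t\big),\\
\Psi_n(t)&:=\frac{\Gamma(\si+2n+2)}{\Gamma(\al+n+1)\,\Gamma(\be+n+1)}\,
t^n\,j_{\si+2n+1}(t).
\end{align*}
Let $L$ and $M$ be as in Theorem \ref{main} with $(\ga,\de)=(\al,\be)$. Bateman's
expansion \cite[\S11.6]{Wa}, taken for the orders $\al+n$ and $\be+n$, states that
\begin{equation}
\Phi_n(t)=\sum_{m=n}^\iy L_{m,n}\,\Psi_m(t).
\label{Bateman}
\end{equation}

\begin{proposition}
For $x,y\in\CC$ we have, locally uniformly in $t\in\CC$,
\begin{equation}
\Psi_n(t)=\sum_{m=n}^\iy M_{m,n}\,\Phi_m(t).
\label{invBateman}
\end{equation}
\end{proposition}
\Proof
Since $\Phi_m$ and $\Psi_m$ are divisible by $t^m$, the identity holds for formal
power series by \eqref{Bateman} and Theorem \ref{main}. For fixed $n$ the Jacobi
polynomials in \eqref{R} are, by \eqref{gen}, the Taylor coefficients of two fixed
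analytic functions. Hence $M_{m,n}$ grows at most exponentially in $m$. Because
$|j_a(t)|\le e^{|t|}/\Gamma(a+1)$ for $a\ge0$, the series converges locally
uniformly. Its sum is then entire and has the same Taylor coefficients as
$\Psi_n$.\qed

\bigskip
Replace $t$ by $2t/y$ in \eqref{Bateman} and \eqref{invBateman}, multiply by
$(y/2)^n$, and let $y\to\iy$ in each Taylor coefficient. We find that the matrices
\eqref{CKpair} connect the two systems
\[
t^n\,j_{\al+n}(vt)\,j_{\be+n}(ut)\qquad\mbox{and}\qquad
\frac{t^n}{\Gamma(\al+n+1)\,\Gamma(\be+n+1)}\,.
\]

The matrices of Theorem \ref{qmain}(b) are connection matrices as well. Put
\[
\Omega_n(t):=t^n\,\frac{(qt/z;q^2)_\iy}{(tz;q^2)_\iy}
\qhyp21{q^{\al+n+1/2}z,-q^{\be+n+1/2}z}{-q^{\si+2n+1}}{q,\frac tz}.
\]
The Ismail-Wilson generating function \cite{IW}, \cite[(14.1.13)]{KLS} for the
Askey-Wilson polynomials is a product of two ${}_2\phi_1$ series. For the
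parameters in \eqref{qJ} one of these is summed by the $q$-binomial theorem in
base $q^2$, and we get
\[
\Omega_n(t)=\sum_{m=n}^\iy\cP_{m-n}^{(\al+n,\be+n)}(x)\,t^m.
\]
So \eqref{qCK} is the coefficient of $\Omega_m(t)$ in the formal expansion of
$t^n$. As $q\to1$, the series $\Omega_n(t)$ tends coefficientwise, by Jacobi's
generating function \cite[(4.4.5)]{Sz}, to
\[
2^{\si+2n}\,t^n\,S^{-1}(1-t+S)^{-\al-n}(1+t+S)^{-\be-n},\qquad
S:=(1-2xt+t^2)^{1/2}.
\]
The matrices \eqref{CKpair} connect this system with the powers $t^n$. They are
thus the limit for $q\to1$ of an explicit pair of connection matrices in the
$q$-case.

\end{document}
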